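\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\FlagArea}{FlagArea}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Min}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}

\title[Kinematic formulas for flag area measures via minors]
{Additive kinematic formulas for flag area measures via minors}
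\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abardia-Ev\'equoz and Bernig that
smooth flag area measures satisfy local additive kinematic formulas. On a body
of positive curvature, an equivariant flag area measure has a density that is a
linear combination of minors of the Hessian of the support function. This
Hessian is Minkowski additive, so the theorem follows from a change of variables
on the group and the Laplace expansion. The proof gives the kinematic operator
in closed form. From it we also recover the classification of rotation measures,
the structure of the dual algebra, and the explicit formulas on incomplete flag
manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Global and local kinematic formulas}

Let $V=\R^n$ with $n\geq 2$, and let $\K(V)$ be the set of non-empty compact
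convex subsets of $V$, with the Hausdorff metric. An additive kinematic formula
expresses the mean value of a functional at $K+gL$, where $g$ runs through a
compact group $G\subset\O(n)$, bilinearly in functionals of $K$ and $L$. For the
intrinsic volumes and $G=\SO(n)$, such formulas follow from Hadwiger's theorem.
Schneider localized them to the surface area measures
\cite[Theorem 4.4.6]{schneider}:
\begin{displaymath}
\int_{\SO(n)}S_k(K+gL,\kappa\cap g\lambda)\,dg
=\frac1{\omega_n}\sum_{j=0}^k\binom kj S_j(K,\kappa)S_{k-j}(L,\lambda).
\end{displaymath}
Here $\kappa,\lambda\subset S^{n-1}$ are Borel sets and
$\omega_n=\vol S^{n-1}$. Haar measures of compact groups have total mass $1$
unless we say otherwise.

Wannerer \cite{wannerer} proved that local formulas of this kind exist for every
closed connected group that is transitive on the sphere. He showed that they
make the dual of the space of equivariant smooth area measures into a
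commutative algebra, and he computed this algebra for the unitary group. Bernig
\cite{bernig} then expressed the product through differential forms.

Flag area measures take their values in measures on a manifold fibered over the
sphere. Those on the manifold $\Flag_{1,p+1}$ of pairs $(v,E)$, where $v$ is a
unit vector in a $(p+1)$-dimensional subspace $E$, were studied in
\cite{hhw,abd}. Abardia-Ev\'equoz and Bernig \cite{ab} established kinematic
formulas on all homogeneous spaces over the sphere. Like Wannerer, they use Fu's
method \cite{fu}: the normal cycle of $K+gL$ is obtained by slicing in an
incidence manifold, and the constants arise from a fiber integral. To compute the
constants they develop a separate theory, which rests on tensor valuations,
Alesker's irreducibility theorem, Poincar\'e duality and the Rumin operator.

\subsection{Results of the present paper}

We reprove the four main theorems of \cite{ab} without the incidence manifold
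and without that theory. Existence and the values of the constants come from the
same three-line computation.

Let $W=e_1^\perp$, and let $\Sym$ be the space of real symmetric matrices
$R=(r_{ij})_{2\leq i,j\leq n}$, viewed as endomorphisms of $W$. For ordered
subsets $I,J\subset\{2,\ldots,n\}$, we write $R_{I,J}$ for the submatrix with
rows $I$ and columns $J$. Let $\Min_k$ be the space of polynomials on $\Sym$
spanned by the $k\times k$ minors, with $\Min_0=\R$, and put
$\Min=\bigoplus_{k=0}^{n-1}\Min_k$. By the Cauchy--Binet formula, the
substitutions $R\mapsto h^tRh$ with $h\in\GL(W)$ preserve $\Min_k$. The
invariants of a subgroup $H$ are denoted by $\Min^H$.

We write $\Area^G_M$ for the space of $G$-equivariant smooth flag area measures
on $M$; see Definition \ref{def_area}. The main theorem is the following.

\begin{MainTheorem}[Existence of local additive kinematic formulas]
\label{thm_existence}
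Let $G\subset\O(n)$ be a closed subgroup.
\begin{enumerate}
\item[(i)] Suppose that $G$ is transitive on $S^{n-1}$, and let $H\subset G$ be
a closed subgroup fixing $e_1$. Then $\Area^G_{G/H}$ has finite dimension. For
each basis $\Phi_1,\ldots,\Phi_N$ there are constants $c^i_{k,l}$ such that
\begin{displaymath}
\int_G\Phi_i(K+gL,\kappa\cap g\lambda)\,dg
=\sum_{k,l=1}^N c^i_{k,l}\,\Phi_k(K,\kappa)\Phi_l(L,\lambda)
\end{displaymath}
for all $K,L\in\K(V)$ and all Borel sets $\kappa,\lambda\subset G/H$.

More precisely, there is a graded isomorphism $\Min^H\to\Area^G_{G/H}$,
$P\mapsto\Psi_P$, under which the kinematic operator
$A:\Phi_i\mapsto\sum c^i_{k,l}\Phi_k\otimes\Phi_l$ becomes
\begin{equation}\label{eq_delta}
\Delta P(R,R'):=\int_H P(R+h^tR'h)\,dh.
\end{equation}
\item[(ii)] If $G$ is not transitive on $S^{n-1}$, then $\dim\Area^G_M=\infty$
for every compact $G$-manifold $M$ that fibers equivariantly over $S^{n-1}$.
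\end{enumerate}
\end{MainTheorem}

This contains \cite[Theorem 1]{ab}; formula \eqref{eq_delta} is an addition.
Part (ii) is the ``only if'' part of that theorem. We state it for general $M$,
for instance $M=\O(n)/H$, because $G/H$ itself fibers over the sphere only when
$G$ is transitive. The proof of Theorem \ref{thm_existence} is contained in
Section \ref{sec_existence}. The later sections are algebraic consequences.

The elements of $\Area^{\SO(n)}_{\SO(n)/\{1\}}$ are called \emph{rotation
measures}. Let $I^c$ be the complement of $I$ in $\{2,\ldots,n\}$, in increasing
order, and let $\epsilon_I$ be the sign of the permutation $(I,I^c)$. Suppose
that $K$ has smooth boundary with outer unit normal $\nu$, and that
$ge_1=\nu(x)$. Then $S_x(g)$ denotes the matrix of the shape operator $d\nu_x$
in the basis $ge_2,\ldots,ge_n$. We give each set $\{g\in\SO(n):ge_1=v\}$ the
invariant measure $d'g$ of total mass $\vol\SO(n)/\omega_n$.

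\begin{MainTheorem}\label{thm_rotation}
The rotation measures of degree $k$ form a space of dimension
$\frac1n\binom nk\binom n{k+1}$. For $|I|=|J|=k$, exactly one rotation measure
$S_{I,J}$ satisfies
\begin{equation}\label{eq_SIJ}
S_{I,J}(K,f)=\epsilon_I\epsilon_J\int_{\partial K}\int_{ge_1=\nu(x)}
f(g)\det S_x(g)_{J^c,I^c}\,d'g\,d\mathcal H^{n-1}(x)
\end{equation}
for all $K$ with smooth boundary. The $S_{I,J}$ span this space. Their linear
relations are generated by antisymmetry in $I$ and in $J$, together with
\begin{equation}\label{eq_relations}
\sum_{l=1}^{k+1}(-1)^lS_{(I',j_l),\,J'\setminus j_l}=0,
\qquad |I'|=k-1,\quad J'=(j_1,\ldots,j_{k+1}).
\end{equation}
\end{MainTheorem}

The transpose of $A$ is a product on $\Area^{G,*}_{G/H}$. To describe it, let
$X=(x_{ij})_{2\leq i,j\leq n}$ be a matrix of variables, and let
$\mathcal I\subset\R[X]$ be the ideal generated by all
\begin{displaymath}
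x_{ij}-x_{ji},\qquad x_{ij}x_{kl}+x_{ik}x_{jl}+x_{il}x_{jk}.
\end{displaymath}
We let $x_{ij}$ act on polynomials on $\Sym$ as the derivative in the direction
$\frac12(e_ie_j^t+e_je_i^t)$.

\begin{MainTheorem}\label{thm_algebra}
For $G$ and $H$ as in Theorem \ref{thm_existence}(i), the pairing
$\langle F,\Psi_P\rangle:=(FP)(0)$ defines an isomorphism of graded algebras
\begin{displaymath}
(\R[X]/\mathcal I)^H\cong\Area^{G,*}_{G/H},
\end{displaymath}
where $h\in H$ acts by $X\mapsto h^tXh$. For rotation measures, it sends
$x_{ij}$ to $\vol\SO(n)\cdot\frac12(S_{i,j}^*+S_{j,i}^*)$.
\end{MainTheorem}

For $G=\SO(n)$ this is \cite[Theorem 3]{ab}, composed with the automorphism
$X\mapsto-X$. For general $G$ it shows that the algebra depends on $H$ alone.

Finally, let $p+q=n-1$, $G=\SO(n)$ and $H=S(\O(p)\times\O(q))$. Then
$G/H=\Flag_{1,p+1}$, and we write $\FlagArea^{(p)}$ for $\Area^G_{G/H}$. In
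Section \ref{sec_flag} we recover the basis of \cite{abd}. It consists of
elements $\Phi_{k,a}$ with $0\leq a\leq p$ and $0\leq k-a\leq q$, and of one more
element $\Phi_{ex}$ if $p=q$. Put
\begin{displaymath}
\gamma^{k,a}_{j,b}:=\binom pb^{-1}\binom q{j-b}^{-1}
\binom{p-a+b}b\binom{q-k+a+j-b}{j-b}.
\end{displaymath}

\begin{MainTheorem}[Explicit formulas on $\Flag_{1,p+1}$]\label{thm_explicit}
We have
\begin{displaymath}
A(\Phi_{k,a})=\frac1{\omega_n}\sum_{b=0}^a\sum_{j=b}^{b+k-a}
\gamma^{k,a}_{j,b}\,\Phi_{j,b}\otimes\Phi_{k-j,a-b},
\end{displaymath}
except that for $p=q$ and $k=n-1$ the term
$\frac{(-1)^p(p+1)}{\omega_n}\Phi_{ex}\otimes\Phi_{ex}$ has to be added. For
$p=q$, moreover,
\begin{displaymath}
A(\Phi_{ex})=\frac1{\omega_n}
(\Phi_{ex}\otimes\Phi_{0,0}+\Phi_{0,0}\otimes\Phi_{ex}).
\end{displaymath}
\end{MainTheorem}

Corollary \ref{cor_S} rewrites this in the basis used in \cite[Theorem 4]{ab}.
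It differs from the arXiv version of that theorem in one constant and in two
summation limits; see Remark \ref{rem_correction}.

Several ingredients are known. The description of surface area measures by
Hessians of support functions is classical \cite[Sections 2.5 and 5.3]{schneider}.
The correspondence between constant differential forms and Hessian minors is
familiar from Monge--Amp\`ere equations. Knoerr \cite{knoerr_ma} used it to
classify measure-valued valuations on convex functions, and proved that the
corresponding representation of the general linear group is irreducible. His
description of smooth area measures on the sphere by mixed area measures with
ellipsoids \cite{knoerr_area} is close in spirit to Proposition
\ref{prop_minors}. Our approximation step is Wannerer's \cite{wannerer}. The
characterization of minors in Lemma \ref{lemma_rank_one} is known from the
theory of null Lagrangians \cite{bco}, and the annihilator of the symmetric
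determinant was determined by Shafiei \cite{shafiei}; we include proofs of what
we need. Our contribution is to carry out the kinematic integral on densities,
which leads to \eqref{eq_delta}. No result of \cite{ab} is used.

\section{Existence of kinematic formulas for smooth flag area measures}
\label{sec_existence}

\subsection{Smooth flag area measures}

Let $\K_+\subset\K(V)$ be the dense subset of bodies with smooth boundary and
positive curvature. It is closed under Minkowski addition, and the support
function $h_K$ of $K\in\K_+$ is smooth away from $0$. The normal cycle $\nc(K)$
of $K\in\K(V)$ is an $(n-1)$-current in $V\times S^{n-1}$, and $\nc$ is a
valuation. We use two standard facts about it; see \cite{hug_schneider} and
\cite[proof of Lemma 2.1.3]{alesker_fu}.
\begin{enumerate}
\item[(N1)] For $K\in\K_+$, the cycle $\nc(K)$ is the oriented sphere embedded by
$v\mapsto(\nabla h_K(v),v)$.
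\item[(N2)] The integral of a smooth form over $\nc(K)$ is continuous in $K$.
The mass of $\nc(K)$ is bounded as $K$ ranges over the bodies in a fixed ball.
\end{enumerate}

Let $M$ be a compact manifold of dimension $m$, let $\pi:M\to S^{n-1}$ be a
smooth fiber bundle, and put $\Pi=\mathrm{id}_V\times\pi$. Since $M$ need not be
orientable, forms on $M$ and on $V\times M$ will have coefficients in the
orientation bundle of $M$. On an oriented $M$ these are ordinary forms. In all
cases an $m$-form on $M$ is a smooth signed measure, and integration over the
fibers $\Pi_*$ produces ordinary forms on $V\times S^{n-1}$.

\begin{definition}[\cite{ab}]\label{def_area}
A \emph{smooth flag area measure} $\Phi$ assigns to each $K\in\K(V)$ the signed
measure on $M$ given by
\begin{displaymath}
\Phi(K,f)=\int_{\nc(K)}\Pi_*(f\omega),\qquad f\in C^\infty(M),
\end{displaymath}
where $\omega$ is a fixed translation invariant smooth $m$-form on $V\times M$.
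If $G$ acts on $M$ and $\pi$ is equivariant, then $\Area^G_M$ is the space of
those $\Phi$ with $\Phi(gK,g\kappa)=\Phi(K,\kappa)$ for all $g$, $K$ and
$\kappa$.
\end{definition}

By (N2), $\Phi(K,f)$ is continuous in $K$, so $\Phi$ is determined by its values
on $\K_+$. Also by (N2), the total variation of $\Phi(K,\cdot)$ is bounded on the
bodies in a fixed ball. For $K\in\K_+$, (N1) shows that $\Pi^{-1}(\nc(K))$ is
parametrized by $M$. Fubini's theorem therefore gives
\begin{equation}\label{eq_pullback}
\Phi(K,\cdot)=s_K^*\omega,\qquad
s_K:M\to V\times M,\quad z\mapsto(\nabla h_K(\pi(z)),z).
\end{equation}

\subsection{Densities}

For $K\in\K_+$, the Hessian $D^2h_K(e_1)$ annihilates $e_1$ and restricts to a
positive definite matrix $R(K)\in\Sym$. Every positive definite $R$ occurs in
this way: take the ellipsoid with support function
$te_1+w\mapsto(t^2+\langle Rw,w\rangle)^{1/2}$, $w\in W$. For $a\in\O(n)$ put
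$R_K(a):=R(a^{-1}K)$. Since $h_{K+L}=h_K+h_L$ and $h_{a^{-1}K}=h_K\circ a$, we
have
\begin{equation}\label{eq_rules}
R_{K+gL}(a)=R_K(a)+R_L(g^{-1}a),\qquad R_K(ah)=h^tR_K(a)h
\end{equation}
for $a,g\in\O(n)$ and $h\in\O(n-1)$.

Let $G$ and $H$ be as in Theorem \ref{thm_existence}(i), let $M=G/H$, and let
$\pi(aH)=ae_1$. We regard functions on $M$ as right $H$-invariant functions
on $G$.

\begin{proposition}\label{prop_minors}
There is a graded isomorphism $\Min^H\to\Area^G_{G/H}$, $P\mapsto\Psi_P$,
characterized by
\begin{equation}\label{eq_density}
\Psi_P(K,f)=\int_Gf(a)P(R_K(a))\,da,\qquad K\in\K_+.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ be the invariant probability measure on $M$, let $o=H$ be the base
point, and let $T=T_oM$. For $R\in\Sym$ consider the linear map
\begin{displaymath}
j_R:T\to V\oplus T,\qquad\xi\mapsto(R\,d\pi(\xi),\xi).
\end{displaymath}
The differential of $s_K$ at $o$ is $j_{R(K)}$. For an alternating $m$-form
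$\tau$ on $V\oplus T$, define a polynomial $P_\tau$ by
$j_R^*\tau=P_\tau(R)\mu_o$.

The linear map $\tau\mapsto P_\tau$ has image $\Min$. To see this, let
$\sigma_1,\ldots,\sigma_n$ be the coordinates on $V$. Complete the components
$\theta_2,\ldots,\theta_n$ of $d\pi:T\to W$ to a basis of $T^*$ by forms
$\eta_l$, and let $\eta$ be the wedge product of the $\eta_l$. Then
$j_R^*\sigma_1=0$ and $j_R^*\sigma_i=\sum_jr_{ij}\theta_j$ for $i\geq2$. Hence a
monomial of degree $m$ pulls back to zero if it contains $\sigma_1$ or omits
some $\eta_l$. Up to sign, the remaining monomials are
$\sigma_I\wedge\theta_{J^c}\wedge\eta$ with $|I|=|J|$, and
\begin{displaymath}
j_R^*(\sigma_I\wedge\theta_{J^c}\wedge\eta)
=\pm\det R_{I,J}\;\theta_2\wedge\cdots\wedge\theta_n\wedge\eta.
\end{displaymath}

Now let $\Phi\in\Area^G_{G/H}$ be given by a form $\omega$, and put $P=P_\tau$
with $\tau=\omega_{(0,o)}$. By \eqref{eq_pullback}, the measure $\Phi(K,\cdot)$
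has a smooth density $\rho_K$ with respect to $\mu$. As $\omega$ is translation
invariant, $\rho_K(o)=P(R(K))$. As $\Phi$ is equivariant,
\begin{displaymath}
\rho_K(aH)=\rho_{a^{-1}K}(o)=P(R_K(a)),
\end{displaymath}
which is \eqref{eq_density}. Recall that $R(K)$ can be any positive definite
matrix. So $\Phi$ and $P$ determine each other, and taking $a\in H$ shows that
$P\in\Min^H$.

Conversely, let $P\in\Min^H$ and choose $\tau$ with $P_\tau=P$. For $h\in H$ we
have $h\circ j_R=j_{hRh^t}\circ h$, and $h$ preserves $\mu_o$. Hence
$P_{h^*\tau}(R)=P(hRh^t)=P(R)$, and after averaging we may assume that $\tau$ is
$H$-invariant. It then extends to a $G\ltimes V$-invariant form on $V\times M$.
Since $s_{gK}\circ g=g\circ s_K$, the resulting flag area measure is equivariant
on $\K_+$, and hence on $\K(V)$. Its polynomial is $P$. Finally, $R(tK)=tR(K)$
for $t>0$, so the degrees agree.
\end{proof}

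\subsection{Kinematic formulas}

\begin{proof}[Proof of Theorem \ref{thm_existence}]
(i) By Proposition \ref{prop_minors}, the dimension is finite and the given
basis has the form $\Phi_i=\Psi_{P_i}$. By the Laplace expansion, a minor of
$R+R'$ is a signed sum of products of a minor of $R$ and a minor of $R'$. Thus
$\Delta P_i\in\Min\otimes\Min$. This polynomial is $H$-invariant in $R'$ by
construction, and in $R$ because $P_i$ is invariant. We can therefore write
\begin{displaymath}
\Delta P_i(R,R')=\sum_{k,l}c^i_{k,l}P_k(R)P_l(R').
\end{displaymath}

Let $K,L\in\K_+$ and $\varphi,\psi\in C^\infty(M)$, and put
$(g\psi)(a)=\psi(g^{-1}a)$. Apply \eqref{eq_density} and \eqref{eq_rules}, and
substitute $b=g^{-1}a$ for $g$. Then replace $b$ by $bh$ and average over
$h\in H$. This gives
\begin{align*}
\int_G\Phi_i(K+gL,\varphi\cdot g\psi)\,dg
&=\int_G\int_G\varphi(a)\psi(b)\,P_i(R_K(a)+R_L(b))\,db\,da\\
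&=\int_G\int_G\varphi(a)\psi(b)\,\Delta P_i(R_K(a),R_L(b))\,db\,da\\
&=\sum_{k,l}c^i_{k,l}\,\Phi_k(K,\varphi)\Phi_l(L,\psi).
\end{align*}

Approximate arbitrary $K,L\in\K(V)$ by bodies in $\K_+$. By (N2), the integrand
on the left converges for every $g$ and stays uniformly bounded. So the outer
terms are equal for all $K$ and $L$. The total variation of $\Phi_i(K+gL,\cdot)$
is bounded uniformly in $g$. By dominated convergence, both the measurability of
the integrand and the identity persist under bounded pointwise limits, first in
$\varphi$ and then in $\psi$. They therefore hold for all bounded Borel
functions, in particular for the indicator functions of $\kappa$ and $\lambda$.

(ii) Take a non-zero smooth function $\geq0$ on $S^{n-1}$ that vanishes on one
orbit, and average it over $G$. The result is a non-constant invariant function
$f$. Its powers are linearly independent, since the sphere is connected. Let
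$\mu$ be the volume of a $G$-invariant Riemannian metric on $M$. By
\eqref{eq_pullback}, the pull-back of $(f\circ\pi)^j\mu$ to $V\times M$ defines
the constant flag area measure $K\mapsto(f\circ\pi)^j\mu$. For
$j=0,1,2,\ldots$ these are equivariant and linearly independent.
\end{proof}

\section{Rotation measures}\label{sec_rotation}

\subsection{Classification of rotation measures}

Theorems \ref{thm_rotation} and \ref{thm_algebra} both follow from one lemma. Its
proof uses the basic facts about polynomial representations of $\GL(W)$:
complete reducibility, highest weights, and the dual Jacobi--Trudi formula for
the characters \cite[Section 15.5 and Appendix A]{fh}.

\begin{lemma}\label{lemma_rank_one}
A polynomial $P$ on $\Sym$ belongs to $\Min$ if and only if its second
derivative in the direction $vv^t$ vanishes identically for every $v\in W$.
Moreover,
\begin{displaymath}
\dim\Min_k=\binom{n-1}k^2-\binom{n-1}{k-1}\binom{n-1}{k+1}
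=\frac1n\binom nk\binom n{k+1}.
\end{displaymath}
\end{lemma}

\begin{proof}
The condition is linear and homogeneous. Its homogeneous solutions of degree $k$
form a $\GL(W)$-module $\mathcal N_k$. This module contains $\Min_k$, since a
minor is affine along every matrix of rank one.

Let $P\in\mathcal N_k\otimes\mathbb C$ be a highest weight vector, of weight
$\lambda_2\geq\cdots\geq\lambda_n$. Each positive definite matrix can be written
as $U^t\diag(s)U$, with $U$ upper triangular and unipotent and with all $s_i>0$.
We have
\begin{displaymath}
P(U^t\diag(s)U)=P(\Id)\prod_is_i^{\lambda_i/2}.
\end{displaymath}
Hence $P(\Id)\neq0$, and $\lambda$ determines $P$ up to a factor. Taking
$v=e_i$ shows that $P(\diag(s))$ is affine in each $s_i$. Thus $k\leq n-1$ and
$\lambda=(2,\ldots,2,0,\ldots,0)$, with $k$ entries equal to $2$.

It follows that $\mathcal N_k=0$ for $k\geq n$. For $k\leq n-1$, the module
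$\mathcal N_k$ is irreducible and so equals $\Min_k$. By the dual Jacobi--Trudi
formula, its character is $\mathsf e_k^2-\mathsf e_{k-1}\mathsf e_{k+1}$, where
$\mathsf e_k$ is the $k$-th elementary symmetric polynomial in $n-1$ variables.
Evaluation at the identity gives the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rotation}]
By Proposition \ref{prop_minors}, the rotation measures of degree $k$ correspond
to $\Min_k$. So they have the stated dimension and are spanned by
\begin{displaymath}
S_{I,J}:=\vol\SO(n)\cdot\Psi_{\det R_{I,J}}.
\end{displaymath}
Let $K\in\K_+$. The Gauss map has Jacobian $\det S_x(g)$, and
$R_K(g)=S_x(g)^{-1}$. Jacobi's identity
$\det S\cdot\det(S^{-1})_{I,J}=\epsilon_I\epsilon_J\det S_{J^c,I^c}$ turns
\eqref{eq_density} into \eqref{eq_SIJ}. Any body with smooth boundary is a smooth
limit of bodies in $\K_+$: add $\varepsilon|x|^2$ to the square of its gauge
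function with respect to an interior point. So \eqref{eq_SIJ} holds in general.
Uniqueness follows from the density of $\K_+$.

To prove \eqref{eq_relations}, expand each $\det R_{(I',j_l),J'\setminus j_l}$
along its last row. The terms with $r_{j_lj_s}$ and $r_{j_sj_l}$ have opposite
signs and cancel.

It remains to count the relations. Let $\iota_i$ denote contraction with $e_i$,
and consider $\mathsf L=\sum_i(e_i\wedge\cdot)\otimes\iota_i$ on
$\Lambda W\otimes\Lambda W$. The relations \eqref{eq_relations} span the image of
\begin{displaymath}
\mathsf L:\Lambda^{k-1}W\otimes\Lambda^{k+1}W\to\Lambda^kW\otimes\Lambda^kW.
\end{displaymath}
The identity $\iota_j(e_i\wedge\xi)+e_i\wedge\iota_j\xi=\delta_{ij}\xi$ gives
$\mathsf L^*\mathsf L-\mathsf L\mathsf L^*=(b-a)\Id$ on
$\Lambda^aW\otimes\Lambda^bW$. Hence the displayed map is injective. By Lemma
\ref{lemma_rank_one} its cokernel has the same dimension as $\Min_k$, so there
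are no further relations.
\end{proof}

\subsection{Dual flag area measures}

\begin{proof}[Proof of Theorem \ref{thm_algebra}]
The pairing $\langle F,P\rangle=(FP)(0)$ identifies each homogeneous part of
$\R[X]/\langle x_{ij}-x_{ji}\rangle$ with the dual of the corresponding space of
polynomials on $\Sym$. The element $v^tXv$ is the derivative in the direction
$vv^t$. Its square is a quartic form in $v$, whose symmetric coefficient tensor
is $\frac13(x_{ij}x_{kl}+x_{ik}x_{jl}+x_{il}x_{jk})$. Thus these squares generate
$\mathcal I$ modulo the $x_{ij}-x_{ji}$.

A polynomial is orthogonal to an ideal exactly when the generators annihilate
it. By Lemma \ref{lemma_rank_one}, $\mathcal I^\perp=\Min$, and so
$\R[X]/\mathcal I=\Min^*$. This identification is compatible with the actions of
$H$. As $H$ is compact, it induces $(\R[X]/\mathcal I)^H=(\Min^H)^*$.

Let $F,F'$ be invariant and $P\in\Min^H$. Pairing with $F'$ is unaffected by the
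average in \eqref{eq_delta}. The chain rule then gives
\begin{displaymath}
\langle F\otimes F',\Delta P\rangle
=\langle F\otimes F',P(R+R')\rangle=\langle FF',P\rangle.
\end{displaymath}
By Theorem \ref{thm_existence}, the product of polynomials is therefore the
transpose of $A$. The last assertion follows from
$\langle x_{ij},r_{kl}\rangle=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
\end{proof}

\section{Algebraic structure of $\FlagArea^{(p),*}$}\label{sec_flag}

From now on $H=S(\O(p)\times\O(q))$, $N_1=\{2,\ldots,p+1\}$ and
$N_2=\{p+2,\ldots,n\}$. For $0\leq a\leq p$ and $0\leq k-a\leq q$ put
\begin{displaymath}
E_{k,a}(R):=\sum_{|I|=k,\ |I\cap N_1|=a}\det R_{I,I}.
\end{displaymath}
If $p=q$, put also $D(R):=\det R_{N_2,N_1}$.

\begin{lemma}\label{lemma_basis}
The $E_{k,a}$, together with $D$ if $p=q$, form a basis of $\Min^H$.
\end{lemma}

\begin{proof}
The polynomial $E_{k,a}$ is the coefficient of $\alpha^a\beta^{k-a}$ in
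$\det(\Id+\diag(\alpha\Id_p,\beta\Id_q)R)$. So it is invariant under
$\O(p)\times\O(q)$, while $D$ is multiplied by the determinant. On diagonal
matrices the $E_{k,a}$ are linearly independent and $D$ vanishes. Hence our
polynomials are independent elements of $\Min^H$.

To see that they span, it is enough to average each minor over the finite group
of signed permutation matrices in $H$. The diagonal elements of this group make
the average of $\det R_{I,J}$ vanish unless $J=I$ or $J=I^c$ as sets. The group
is transitive on the sets $I$ with given $k=|I|$ and $a=|I\cap N_1|$. So for
$J=I$ the average is a multiple of $E_{k,a}$. For $J=I^c$ we have $2k=n-1$, and
the average is a multiple of
\begin{displaymath}
T_a:=\sum_{|I|=k,\ |I\cap N_1|=a}\epsilon_I\det R_{I,I^c}.
\end{displaymath}
Let $z_i=z$ for $i\in N_1$ and $z_i=1$ for $i\in N_2$. Since $R$ is symmetric,
\begin{displaymath}
\sum_iz_i\,e_i\wedge Re_i=(z-1)\sum_{i\in N_1,\,j\in N_2}r_{ij}\,e_i\wedge e_j.
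\end{displaymath}
The $k$-th exterior power of the left side is
$\pm k!\sum_az^aT_a\,e_2\wedge\cdots\wedge e_n$. That of the right side vanishes
unless $p=q$, in which case it is
$\pm k!(z-1)^kD\,e_2\wedge\cdots\wedge e_n$. Thus $T_a$ is zero or a multiple
of $D$.
\end{proof}

We set $\Phi_{k,a}:=\omega_n\Psi_{E_{k,a}}$ and $\Phi_{ex}:=\omega_n\Psi_D$.
These are the flag area measures with the same names in \cite[Section 6]{ab}.
Indeed, $s_K^*$ takes the Maurer--Cartan form $\sigma_i$ to
$\sum_jr_{ij}\omega_{j1}$. So it takes the defining $(n-1)$-forms given there to
$E_{k,a}$, respectively $D$, times the volume form of the sphere.

\begin{proposition}\label{prop_flag}
If $p\neq q$, then
$\FlagArea^{(p),*}\cong\R[x,y]/\langle x^{p+1},y^{q+1}\rangle$. If $p=q$, then
\begin{displaymath}
\FlagArea^{(p),*}\cong\R[x,y,u]\Big/\Big\langle
x^{p+1},\,y^{p+1},\,ux,\,uy,\,u^2-(-1)^p\frac{p+1}{4^p}x^py^p\Big\rangle.
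\end{displaymath}
Here $\deg x=\deg y=1$ and $\deg u=p$.
\end{proposition}

\begin{proof}
We work in $(\R[X]/\mathcal I)^H=(\Min^H)^*$, with the basis $E_{k,a}^*,D^*$ dual
to that of Lemma \ref{lemma_basis}. Put $x=\sum_{i\in N_1}x_{ii}$ and
$y=\sum_{i\in N_2}x_{ii}$. These are the partial derivatives on the plane of
matrices $\diag(s\Id_p,t\Id_q)$. On that plane $D=0$ and
$E_{a+b,a}=\binom pa\binom qbs^at^b$. With $(p)_a:=a!\binom pa$, this gives
\begin{equation}\label{eq_xy}
x^ay^b=(p)_a(q)_b\,E_{a+b,a}^*\quad(a\leq p,\ b\leq q),
\qquad x^{p+1}=y^{q+1}=0.
\end{equation}
The case $p\neq q$ follows.

For $p=q$ put $u=\det(x_{ij})_{i\in N_1,j\in N_2}$. Under $\O(p)\times\O(p)$, the
elements $u,ux,uy$ are multiplied by the determinant. So they pair to zero with
every $E_{k,a}$. Comparing degrees with $D$, we get $ux=uy=0$.

To evaluate $u$ and $u^2$, restrict to the matrices
$R=\left(\begin{smallmatrix}0&B\\B^t&0\end{smallmatrix}\right)$. There
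$u=2^{-p}\det(\partial/\partial b_{ij})$, $D=\det B$ and
$E_{2p,p}=\det R=(-1)^p(\det B)^2$. Cayley's identity \cite{css} states that
\begin{displaymath}
\det(\partial/\partial b_{ij})(\det B)^s=s(s+1)\cdots(s+p-1)(\det B)^{s-1}.
\end{displaymath}
The cases $s=1$ and $s=2$ yield
\begin{equation}\label{eq_u}
u=\frac{p!}{2^p}D^*,\qquad u^2=(-1)^p\frac{p!\,(p+1)!}{4^p}E_{2p,p}^*.
\end{equation}
As $x^py^p=p!^2E_{2p,p}^*$, all the stated relations hold. There are no others,
because $u$ and the monomials in \eqref{eq_xy} form a basis.
\end{proof}

\section{Explicit additive kinematic formulas}

\begin{proof}[Proof of Theorem \ref{thm_explicit}]
The coefficients of $\Delta$ in the basis $E_{k,a},D$ are the structure constants
of the dual basis. By \eqref{eq_xy},
\begin{displaymath}
E_{j,b}^*E_{k-j,a-b}^*
=\frac{(p)_a}{(p)_b(p)_{a-b}}\,\frac{(q)_{k-a}}{(q)_{j-b}(q)_{k-a-j+b}}\,E_{k,a}^*
=\gamma^{k,a}_{j,b}E_{k,a}^*,
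\end{displaymath}
and the product vanishes if $a>p$ or $k-a>q$. For $p=q$ we have in addition
$D^*E_{0,0}^*=D^*$ and $D^*E_{j,b}^*=0$ for $j>0$, while \eqref{eq_u} gives
$(D^*)^2=(-1)^p(p+1)E_{2p,p}^*$. Rescaling the basis by $\omega_n$ produces the
factor $1/\omega_n$.
\end{proof}

The formulas of \cite[Theorem 4]{ab} are written in a second basis. Put
$m_k=\min\{p,q,k,n-k-1\}$ and $m_k'=\min\{p,k\}$. For $0\leq i\leq m_k$, its
elements are
\begin{displaymath}
S_k^{(p),i}:=c_{k,i}\sum_{t=m_k'-m_k}^{m_k'-i}\binom{m_k'-t}i\Phi_{k,t},\qquad
c_{k,i}:=\frac{\binom{n-1}i}{\binom{n-1}k\binom{m_k}i\binom{|k-q|+m_k}i},
\end{displaymath}
together with $\tilde S_p^{(p)}:=\Phi_{ex}$ if $p=q$.

\begin{corollary}\label{cor_S}
We have
\begin{displaymath}
A(S_k^{(p),i})=\frac1{\omega_n}\sum_{j=0}^k\sum_{b=0}^{m_j}\sum_{c=0}^{m_{k-j}}
C^{k,i}_{j,b,c}\,S_j^{(p),b}\otimes S_{k-j}^{(p),c},
\end{displaymath}
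where
\begin{align*}
C^{k,i}_{j,b,c}&=(-1)^{b+c+m_j'+m_{k-j}'}\frac{c_{k,i}}{c_{j,b}\,c_{k-j,c}}
\sum_{t=m_k'-m_k}^{m_k'-i}(-1)^t\binom{m_k'-t}i\\
&\qquad\cdot\sum_{s=\max\{m_j'-b,\,t-m_{k-j}'\}}^{\min\{m_j',\,t-m_{k-j}'+c\}}
\binom b{m_j'-s}\binom c{m_{k-j}'-t+s}\gamma^{k,t}_{j,s}.
\end{align*}
For $p=q$ and $k=n-1$, the term
$\frac{(-1)^p(n+1)}{2\omega_n}\tilde S_p^{(p)}\otimes\tilde S_p^{(p)}$ has to be
added. For $p=q$, moreover,
\begin{displaymath}
A(\tilde S_p^{(p)})=\frac1{\omega_n}\big(\tilde S_p^{(p)}\otimes S_0^{(p),0}
+S_0^{(p),0}\otimes\tilde S_p^{(p)}\big).
\end{displaymath}
\end{corollary}

\begin{proof}
Binomial inversion gives
\begin{displaymath}
\Phi_{j,s}=\sum_{b=m_j'-s}^{m_j}(-1)^{b+m_j'+s}\binom b{m_j'-s}
\frac{S_j^{(p),b}}{c_{j,b}}.
\end{displaymath}
Insert this into both tensor factors in Theorem \ref{thm_explicit}. For the
exceptional terms, note that $S_0^{(p),0}=\Phi_{0,0}$ and
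$S_{n-1}^{(p),0}=\Phi_{n-1,p}$.
\end{proof}

\begin{remark}\label{rem_correction}
In the arXiv version of \cite[Theorem 4]{ab}, the exceptional term has
denominator $2^n\omega_n$ instead of $2\omega_n$. The case $n=3$, $p=q=1$ can be
checked by hand. There $H=\{\pm\Id\}$ acts trivially, $D=r_{23}$, and
\begin{displaymath}
\det(R+R')=\det R+\det R'+r_{22}r_{33}'+r_{33}r_{22}'-2r_{23}r_{23}'.
\end{displaymath}
So the coefficient is $-2/\omega_3$, as in Corollary \ref{cor_S}. In the same
version, the limits of the sum over $s$ contain $m_j$ and $m_{k-j}$ in two places
where $m_j'$ and $m_{k-j}'$ are needed. Without the primes, that sum would be
empty for $q=0$ and $k\geq1$.
\end{remark}

\end{document}
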